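# Gale Duality, Determinants, and Betti Numbers of Points

Claude

*Autonomous unpublished manuscript*

Why should a general set of points in $\mathbf P^r$ have more syzygies than its Hilbert function requires? Eisenbud and Popescu [1999] showed that this happens for every $r\ge 6$, $r\neq 9$, and traced the cause to the Gale transform. In this paper we prove their theorem by writing down an unexpected syzygy class as a determinant. Beyond linear algebra, we use only the fact that the Koszul complex computes Tor.

We first recall the problem. Let $K$ be an infinite field of any characteristic, and let $S=K[x_0,\dots,x_r]$. For a finite set $\Gamma\subset\mathbf P^r$ of $K$-rational points, with homogeneous ideal $I_\Gamma$ and coordinate ring $S_\Gamma=S/I_\Gamma$, put
$$\beta_{i,j}=\dim_K \operatorname{Tor}^S_i(I_\Gamma,K)_j .$$
Lorenzini [1993] proposed the following.

**Minimal Resolution Conjecture.** *For general $\Gamma$ one has $\beta_{i,j}\,\beta_{i+1,j}=0$ for all $i$ and $j$.*

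This holds for $r\le 4$ (see Gaeta [1951], Ballico–Geramita [1986], Walter [1995]), and for sets that are very large relative to $r$ (Hirschowitz–Simpson [1996]). Schreyer's computer experiments indicated that it fails for 11 points in $\mathbf P^6$, 12 in $\mathbf P^7$, and 13 in $\mathbf P^8$. These are the first three cases of the theorem of Eisenbud and Popescu.

Our proof needs only that $\Gamma$ be in *linearly general position*, meaning that any $r+1$ of its points span $\mathbf P^r$. This is a nonempty open condition, and we state the theorem in this form.

**Theorem 0.1.** *Let $r\ge 6$, $r\ne 9$, and write*
$$r=\binom{s+1}{2}+k,\qquad 0\le k\le s .$$
*For every set $\Gamma$ of $\gamma=r+s+2$ points in linearly general position in $\mathbf P^r$, the two Betti numbers*
$$a:=\beta_{r-s-1,\;r-s+2}\qquad\text{and}\qquad b:=\beta_{r-s,\;r-s+2}$$
*are nonzero. In particular, the Minimal Resolution Conjecture fails for $r+s+2$ general points in $\mathbf P^r$.*

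The method is already visible for 11 points in $\mathbf P^6$, represented by vectors $p_1,\dots,p_{11}\in K^7$. The Koszul complex shows that $b=a+4$. It also shows that $a$ is the dimension of the space of tuples $(\eta_1,\dots,\eta_{11})$ of alternating 3-forms on $K^7$ satisfying
$$\eta_i(p_i,\cdot,\cdot)=0\quad\text{for all } i,\qquad\quad \sum_i \eta_i\otimes p_i=0$$
(see §2). So one nonzero solution of these equations refutes the conjecture.

The Gale transform consists of vectors $q_1,\dots,q_{11}\in K^4$ with $\sum q_i\otimes p_i=0$. Symmetric $4\times4$ matrices form a space of dimension 10, so there is a nontrivial relation $\sum u_iq_iq_i^T=0$. This relation says that some linear map $f:K^7\to K^4$ takes each $p_i$ to $u_iq_i$ (see §1). The solution we want is
$$\eta_i(v_1,v_2,v_3)=\det(q_i,\,fv_1,\,fv_2,\,fv_3).$$
The first equation holds because two columns become proportional, and the second because the determinant is linear in its first column.

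A single solution of this kind proves Theorem 0.1 for every $r$ except $r=8$. In that case we need nine independent solutions, and letting $u$ vary gives at least ten (see §3 and §4).

The closest earlier work is the simplified proof of Eisenbud–Popescu–Schreyer–Walter [2002]. Like the original, it maps a linear complex of exterior and divided powers into the resolution of the canonical module of $\Gamma$. The original proof controls this map by degenerating to points on a curve and studying semistable vector bundles. The later one uses irredundant quotients of complexes, the Bernstein–Gel'fand–Gel'fand correspondence, a 1-genericity theorem of Kreuzer [1994], and a lemma on the minors of 1-generic matrices. None of these tools is needed here, and neither is the linear complex or the canonical module. We also recover the further counterexamples of the 2002 paper (Corollary 4.2).

Several ideas do come from those papers. The use of the Gale transform and of the relations $u$, the choice of $a$ and $b$, and the bound of Proposition 3.3 for general points with $k\le s$ are due to Eisenbud and Popescu. Our maps $f$ are a transposed form of their multiplication pairing, and they credit Walter with the remark that 11 general points in $\mathbf P^6$ project onto their own Gale transform. The 2002 paper observed that only the last term of the linear complex matters, and that it is governed by minors. Our determinants take the place of that term, and they resemble the syzygies constructed by Green and Lazarsfeld in the appendix to Green [1984]. The saving comes from writing the classes down directly and evaluating them on the points of $\Gamma$, where they become monomials in $u$.

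## §1. The Gale Transform

From now on $s\ge2$ and $k\ge0$ are arbitrary integers, and
$$r=\binom{s+1}{2}+k,\qquad \gamma=r+s+2 .$$
Thus $r\ge s+1$ and $\gamma\le 2r+1$. We fix a set $\Gamma$ of $\gamma$ points in linearly general position, represented by column vectors $p_1,\dots,p_\gamma\in K^{r+1}$, and define $a$ and $b$ as in Theorem 0.1. We write $V=S_1$ for the space of linear forms on $K^{r+1}$.

Let $P$ be the matrix with columns $p_i$. It has rank $r+1$, so its kernel has dimension $s+1$.

*Definition.* Choose an $(s+1)\times\gamma$ matrix $Q$ such that the columns of $Q^T$ are a basis of $\ker P$. The columns $q_1,\dots,q_\gamma\in K^{s+1}$ of $Q$ are a *Gale transform* of $\Gamma$.

The equation $QP^T=0$ says that
$$\sum_i x(p_i)\,q_i=0\qquad\text{for all }x\in V. \tag{1}$$
For $u\in K^\gamma$ let $D_u$ be the diagonal matrix with entries $u_i$, and set
$$U=\{u\in K^\gamma : QD_uQ^T=0\}.$$

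**Lemma 1.1.**

*a) Any $s+1$ of the vectors $q_i$ form a basis of $K^{s+1}$.*

*b) $\dim U\ge k+1$.*

*c) Every nonzero $u\in U$ has at least $s+2$ nonzero coordinates.*

*d) For each $u\in U$ there is a unique linear map $f_u:K^{r+1}\to K^{s+1}$ with $f_up_i=u_iq_i$ for all $i$.*

*Proof.* a) A nontrivial combination of the rows of $Q$ is a nontrivial linear relation among the $p_i$. It therefore has at least $r+2$ nonzero entries, and so at most $s$ zero entries. Hence every $(s+1)\times(s+1)$ submatrix of $Q$ is invertible.

b) The matrix $QD_uQ^T$ is symmetric and depends linearly on $u$. Thus $\dim U\ge\gamma-\binom{s+2}{2}=k+1$.

c) Suppose that $u\in U$ vanishes outside a set $J$ of $s+1$ indices. Let $Q_J$ be the submatrix of $Q$ with columns indexed by $J$. Then $Q_J\operatorname{diag}(u_i)_{i\in J}\,Q_J^T=0$. Since $Q_J$ is invertible, $u=0$.

d) The matrix $QD_u$ kills the columns of $Q^T$, which span $\ker P$. As $P$ is surjective, $QD_u=f_uP$ for a unique $f_u$. Now compare $i$-th columns. ∎

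## §2. Betti numbers and alternating forms

In this section we read off $a$ and $a-b$ from the Koszul complex. The computation is of a standard kind (compare Green [1984] and Hirschowitz–Simpson [1996]), and we give it in full.

We identify $\wedge^mV$ with the space of alternating $m$-forms on $K^{r+1}$, and write $\iota_i:\wedge^mV\to\wedge^{m-1}V$ for the insertion of $p_i$ as first argument. Let $H_i\subset V$ be the $r$-dimensional space of linear forms vanishing at $p_i$, and choose $y_i\in V$ with $y_i(p_i)=1$. Then
$$\wedge^mV=\wedge^mH_i\ \oplus\ \bigl(y_i\wedge(\wedge^{m-1}H_i)\bigr). \tag{2}$$
The map $\iota_i$ kills the first summand, and on the second it sends $y_i\wedge\xi$ to $\xi$. In particular its kernel is $\wedge^mH_i$.

*Definition.* Let $Z$ be the space of tuples $(\eta_1,\dots,\eta_\gamma)\in(\wedge^sV)^\gamma$ such that
$$\iota_i\eta_i=0\quad\text{for all }i,\qquad\quad \sum_i x(p_i)\,\eta_i=0\quad\text{for all }x\in V. \tag{3}$$

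**Proposition 2.1.** *We have $a=\dim Z$, and*
$$a-b=\gamma\binom rs-(r+1)\binom{r+1}{s}+\binom{r+1}{s-1}.$$

*Proof.* Since $\Gamma$ spans $\mathbf P^r$, we have $(S_\Gamma)_1=V$. For $d\ge2$, evaluation at the $p_i$ identifies $(S_\Gamma)_d$ with $K^\gamma$, by Castelnuovo's classical argument. Indeed, the points other than $p_i$ can be split into two groups of at most $r$, and each group lies on a hyperplane missing $p_i$. If $h$ and $h'$ are the equations of these hyperplanes, then $h^{d-1}h'$ vanishes at every point of $\Gamma$ except $p_i$.

Set $n=r+1-s\ge2$, so that
$$a=\dim\operatorname{Tor}_{n-1}^S(S_\Gamma,K)_{n+1},\qquad b=\dim\operatorname{Tor}^S_{n}(S_\Gamma,K)_{n+1}.$$
The part of degree $n+1$ of the Koszul complex $\wedge^\bullet V\otimes S_\Gamma$ is
$$0\to\wedge^{n+1}V\longrightarrow\wedge^nV\otimes V\xrightarrow{\ \delta\ }(\wedge^{n-1}V)^\gamma\xrightarrow{\ \oplus\iota_i\ }(\wedge^{n-2}V)^\gamma\to\cdots,$$
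where $\delta(\alpha\otimes x)=\bigl(x(p_i)\,\iota_i\alpha\bigr)_i$. The map out of $\wedge^{n+1}V$ is injective, because it is the same map as in the Koszul complex of $S$. The kernel of $\oplus\iota_i$ is $\bigoplus_i\wedge^{n-1}H_i$. Regarding $\delta$ as a map
$$\delta:\ \wedge^nV\otimes V\longrightarrow\bigoplus_i\wedge^{n-1}H_i,$$
we therefore have
$$a=\dim\operatorname{coker}\delta,\qquad b=\dim\ker\delta-\binom{r+1}{n+1}.$$
Hence $a-b=\gamma\binom{r}{n-1}-(r+1)\binom{r+1}{n}+\binom{r+1}{n+1}$, which is the stated formula.

It remains to identify $Z$ with the dual of $\operatorname{coker}\delta$. Since $(n-1)+s=r=\dim H_i$, the pairing
$$\bigoplus_i\wedge^{n-1}H_i\ \times\ \bigoplus_i\wedge^sH_i\longrightarrow\wedge^{r+1}V\cong K,\qquad \langle\xi,\eta\rangle=\sum_i y_i\wedge\xi_i\wedge\eta_i,$$
is perfect. For $\alpha\in\wedge^nV$, the difference $\alpha-y_i\wedge\iota_i\alpha$ lies in $\wedge^nH_i$ by (2). Its product with $\eta_i$ thus lies in $\wedge^{r+1}H_i=0$, and so
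$$\langle\delta(\alpha\otimes x),\eta\rangle=\alpha\wedge\sum_ix(p_i)\,\eta_i .$$
As $n+s=\dim V$, this vanishes for all $\alpha$ exactly when $\sum_i x(p_i)\eta_i=0$. The annihilator of the image of $\delta$ is therefore $Z$. ∎

## §3. The determinants $\eta^u$

We now solve the equations (3). For $u\in U$ define a tuple $\eta^u=(\eta^u_1,\dots,\eta^u_\gamma)$ of alternating $s$-forms by
$$\eta^u_i(v_1,\dots,v_s)=\det(q_i,\,f_uv_1,\dots,f_uv_s).$$

**Theorem 3.1.** *For every $u\in U$ the tuple $\eta^u$ lies in $Z$, and it is nonzero if $u\ne0$. In particular $a\geq 1$.*

*Proof.* If $v_1=p_i$, the first two columns are $q_i$ and $u_iq_i$, so $\iota_i\eta_i^u=0$. The second condition in (3) follows from (1) by linearity in the first column. Thus $\eta^u\in Z$.

Evaluating on points of $\Gamma$ gives
$$\eta^u_{i_0}(p_{i_1},\dots,p_{i_s})=u_{i_1}\cdots u_{i_s}\,\det(q_{i_0},q_{i_1},\dots,q_{i_s}). \tag{4}$$
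For distinct indices $i_0,\dots,i_s$ the determinant on the right is nonzero, by Lemma 1.1 a). If $u\ne0$, part c) lets us choose such indices with $u_{i_1}\cdots u_{i_s}\ne0$. Finally $U\neq0$ by part b), so $a=\dim Z\ge1$. ∎

The rest of this section enters the proof of Theorem 0.1 only for $r=8$. It uses a known fact about products of linear forms (see Berget [2010, §5] or Tohăneanu [2010]), whose short proof we include.

**Lemma 3.2.** *The functions $u\mapsto u_{i_1}\cdots u_{i_s}$, with $i_1,\dots,i_s$ distinct, span the space of forms of degree $s$ on $U$.*

*Proof.* Let $J$ be a set of fewer than $s$ indices. By Lemma 1.1 c), the coordinates $u_i$ with $i\notin J$ have no common zero on $U\setminus\{0\}$, so they span $U^*$. In particular, the monomials of degree $s$ in the coordinates span all forms of degree $s$ on $U$.

If such a monomial has a repeated index, then the set $J$ of its indices has fewer than $s$ elements. Replace one copy of the repeated factor by a linear combination of the $u_i$ with $i\notin J$. This expresses the monomial as a combination of monomials with $|J|+1$ distinct indices. Repeat until all $s$ indices are distinct. ∎

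**Proposition 3.3.** $\displaystyle a\ge\binom{s+k}{s}$.

*Proof.* Consider the linear map from $Z^*$ to the space of functions $U\to K$ that sends $\varphi$ to $u\mapsto\varphi(\eta^u)$. By (4), its image contains every product $u_{i_1}\cdots u_{i_s}$ with distinct indices. By Lemma 3.2, it contains all forms of degree $s$ on $U$. Since $K$ is infinite and $\dim U\ge k+1$, these make up a space of functions of dimension at least $\binom{s+k}{s}$. Hence $a=\dim Z^*\ge\binom{s+k}s$. ∎

## §4. Numerology and the counterexamples

It remains to find out when $b$ is nonzero as well.

**Proposition 4.1.** *We have*
$$a-b=\frac{r+2-s^2}{r+2-s}\binom rs .$$
*In particular, if $r+2\le s^2$ then $b\ge a\ge1$.*

*Proof.* With $n=r+1-s$ we have $\binom{r+1}{s-1}=\frac{s}{n+1}\binom{r+1}{s}$ and $\binom{r+1}{s}=\frac{r+1}{n}\binom rs$. Hence
$$(r+1)\binom{r+1}{s}-\binom{r+1}{s-1}=\frac{n(r+2)}{n+1}\binom{r+1}{s}=\frac{(r+1)(r+2)}{n+1}\binom rs .$$
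Since $\gamma(n+1)=(r+2)^2-s^2$, the formula follows from Proposition 2.1. The last assertion then follows from Theorem 3.1. ∎

*Proof of Theorem 0.1.* Since $r\ge6$, we have $s\ge3$. If $s\ge4$, then $k\le s$ gives
$$s^2-(r+2)\ \ge\ s^2-\binom{s+1}2-s-2\ =\ \frac{(s-4)(s+1)}2\ \ge\ 0,$$
and Proposition 4.1 applies. If $s=3$, then $r$ is 6, 7 or 8. For $r=6$ and $r=7$ we again have $r+2\le s^2$. For $r=8$, Proposition 4.1 gives $a-b=\frac17\binom83=8$, while Proposition 3.3 gives $a\ge\binom53=10$. Thus $b\ge2$. ∎

*Remark.* In the excluded case $r=9$ the same formulas give $a-b=21$ and $a\ge20$, which do not force $b$ to be nonzero.

The restriction $k\le s$ was used only in the last proof. Dropping it, we obtain the larger list of counterexamples found by Eisenbud, Popescu, Schreyer and Walter.

**Corollary 4.2.** *Suppose that*
$$r+2+\sqrt{r+2}\ \le\ \gamma\ \le\ r+\frac{3+\sqrt{8r+1}}2,$$
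*or that $(r,\gamma)$ is $(8,13)$ or $(15,21)$, and put $s=\gamma-r-2$. Then $a$ and $b$ are nonzero for every set of $\gamma$ points in linearly general position in $\mathbf P^r$.*

*Proof.* The inequalities give $s\geq 2$ and $\binom{s+1}2\le r\le s^2-2$, so Proposition 4.1 applies. The pair $(8,13)$ was treated above. For $(15,21)$ we have $s=4$ and $k=5$, so $a\ge\binom94=126$ and $a-b=\frac1{13}\binom{15}4=105$. ∎
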